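\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\St}{\mathscr{S}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\UIso}[3]{\mathsf{UIso}_{#1}(#2\rightarrow #3)}
\newcommand{\dprop}{\mathsf{\Lambda}^{\ast}_F}
\newcommand{\cprop}{\mathsf{\Lambda}^{\mathrm{cov}}_F}
\newcommand{\qcms}{quantum compact metric space}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Lim}{Lim}
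\DeclareMathOperator{\aco}{\overline{aco}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Completion of the covariant propinquity]{Completion and Compactness for the Covariant Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covariant Gromov-Hausdorff propinquity of Latr\'emoli\`ere compares actions of proper monoids on quantum compact metric spaces. Only sufficient conditions for the convergence of its Cauchy sequences were known. We give three conditions which together are necessary and sufficient, show that each can fail, and characterize the totally bounded classes. We also compute the completion of the underlying distance between proper monoids and, for a standard family of quasi-Leibniz inequalities, the completion of the class of Lipschitz C*-dynamical systems.
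\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz dynamical system consists of a {\qcms} \cite{R98,R99} and an action on it of a proper monoid by positive unital Lipschitz maps. Latr\'emoli\`ere introduced in \cite{Lcov} a distance between such systems, the covariant Gromov-Hausdorff propinquity, which vanishes exactly between equivariantly isometric systems. It combines the dual propinquity \cite{Ldual,Ltri,Lcpt} between the spaces with a distance $\Upsilon$ between the monoids. The dual propinquity is complete, and one would like to know how much of this property its covariant version inherits.

The best results known to us are those of \cite{LCauchy}, surveyed in \cite{Lsurvey}. There, a Cauchy sequence is shown to converge under three hypotheses \cite[Corollary 4.4]{LCauchy}. Certain right translations must be equicontinuous, uniformly over the whole monoids. The actions must be equicontinuous in the same sense. The Lipschitz constants of the actions must obey a bound independent of the index. A fourth hypothesis, on the inverse maps, is used to make a limit of groups a group \cite[Corollary 3.6]{LCauchy}. Two questions remain: exactly which Cauchy sequences converge, and what do the others approach?

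Our main result, Theorem (\ref{main-thm}), answers the first question. A Cauchy sequence converges if and only if the two equicontinuity conditions hold \emph{on balls} and the actions are \emph{asymptotically} Lipschitz, that is, uniformly Lipschitz on balls up to an additive error which tends to zero. The Lipschitz constants themselves may tend to infinity. No hypothesis on inverses is needed. None of the three conditions follows from the other two, even for finite groups acting on finite spaces, so the covariant propinquity is not complete.

To answer the second question, we let the metric of the monoid degenerate to a pseudo-metric, and we let a state have several orbits. The resulting class is complete and satisfies a Gromov compactness criterion which involves covering numbers only (Corollary (\ref{Gromov-cor})). We then identify two completions. The completion of the class of proper monoids consists of the reduced proper pseudo-metric monoids (Theorem (\ref{Upsilon-completion-thm})). The completion of the class of Lipschitz C*-dynamical systems consists of the actions of proper pseudo-metric groups on separable C*-algebras which \emph{contain} a given {\qcms}, not necessarily as an invariant subalgebra (Theorem (\ref{completion-thm})). This last description is proved for the $(C,D)$-quasi-Leibniz inequalities with $D>0$. For the Leibniz inequality we obtain only one of its two inclusions.

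Several of our tools come from earlier work. Guido and Isola \cite{GI} used ultraproducts, and a numerical defect similar in spirit to ours, to study completeness for non-equivariant quantum distances. Our embedding of a limit into an ultraproduct recasts the target set arguments of \cite{Ldual,Lcat}. For groups, our limits for $\Upsilon$ are instances of the equivariant limits of Fukaya and Yamaguchi \cite{Fukaya,FY}, whose relation to ultralimits is treated in \cite{Cavallucci}. Artigue \cite{Artigue} used set-valued maps to complete spaces of homeomorphisms. For ergodic actions of a fixed compact quantum group, Li \cite{Li} proved a compactness theorem for another equivariant distance.

The next section sets up the framework. We then treat monoids, dynamical systems and C*-dynamical systems, in this order.

\section{The covariant Gromov-Hausdorff Propinquity}

We recall the construction of \cite{Lcov}, and extend it to the objects which will occur as limits.

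\begin{notation}
For a unital C*-algebra $\A$, we write $\sa{\A}$ for its self-adjoint part and $\St(\A)$ for its state space. The symbol $a\star b$ stands for either of $\frac{ab+ba}{2}$ and $\frac{ab-ba}{2i}$. Seminorms take the value $\infty$ outside of their domain.
\end{notation}

\begin{definition}[\cite{Lcpt}]
A function $F:[0,\infty)^4\to[0,\infty)$ is \emph{permissible} if it is nondecreasing in each variable and $F(x,y,l,l')\geq xl'+yl$. An \emph{$F$-\qcms} $(\A,\Lip)$ is a unital C*-algebra with a densely defined, lower semicontinuous seminorm on $\sa{\A}$ such that:
\begin{enumerate}
\item $\Lip$ vanishes exactly on $\R 1$,
\item $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology of $\St(\A)$,
\item $\Lip(a\star b)\leq F(\|a\|,\|b\|,\Lip(a),\Lip(b))$ for all $a,b\in\dom\Lip$.
\end{enumerate}
For $C\geq1$ and $D\geq0$ we set $F_{C,D}(x,y,l,l')=C(xl'+yl)+Dll'$. The Leibniz inequality is the case $F=F_{1,0}$.
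\end{definition}

A permissible function $F$ is fixed throughout. We use the following results of Rieffel.

\begin{theorem}[\cite{R98,R99}]\label{Rieffel-thm}
Let $\Lip$ be a densely defined, lower semicontinuous seminorm on $\sa{\A}$ which vanishes exactly on $\R1$, and let $\mu\in\St(\A)$. Then $\mk_\Lip$ metrizes the weak* topology if and only if $\{a:\Lip(a)\leq1,\ \mu(a)=0\}$ is norm compact. In this case, for all $a\in\sa{\A}$, the Lipschitz constant of $\varphi\mapsto\varphi(a)$ for $\mk_\Lip$ is $\Lip(a)$.
\end{theorem}

For a positive unital map $\alpha:\A\to\A$, let $\dil\alpha=\inf\{K>0:\Lip\circ\alpha\leq K\Lip\}$. By Theorem (\ref{Rieffel-thm}), this is the Lipschitz constant of $\varphi\mapsto\varphi\circ\alpha$.

\begin{definition}[\cite{Ldual,Ltri,Lcpt}]
A \emph{quantum isometry} $\pi:(\D,\Lip_\D)\to(\A,\Lip)$ is a surjective *-morphism with $\Lip(a)=\inf\{\Lip_\D(d):\pi(d)=a\}$ for all $a\in\sa{\A}$. It is \emph{full} if it is bijective. A \emph{tunnel} $\tau=(\D,\Lip_\D,\pi_1,\pi_2)$ from $(\A_1,\Lip_1)$ to $(\A_2,\Lip_2)$ is an $F$-{\qcms} with a quantum isometry onto each of them. Its \emph{extent} $\chi(\tau)$ is the larger of the two Hausdorff distances, for $\mk_{\Lip_\D}$, between $\St(\D)$ and $\St(\A_j)\circ\pi_j$. The \emph{dual propinquity} $\dprop$ is the infimum of the extents of all tunnels.
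\end{definition}

The maps $\varphi\mapsto\varphi\circ\pi_j$ are isometries \cite{R00}. For $\varphi\in\St(\A_1)$ and $\psi\in\St(\A_2)$, we write
\[
\m_\tau(\varphi,\psi)=\m_\tau(\psi,\varphi)=\mk_{\Lip_\D}(\varphi\circ\pi_1,\psi\circ\pi_2).
\]
Every state of one algebra is within $\chi(\tau)$ of a state of the other for $\m_\tau$.

\begin{theorem}[\cite{Ldual,Ltri,Lcpt}]\label{dual-thm}
If $F$ is continuous, then $\dprop$ is complete. For any $F$, let $\tau_1=(\D_1,\Lip^1,\pi_1,\pi_2)$ and $\tau_2=(\D_2,\Lip^2,\rho_1,\rho_2)$ be tunnels, with $\pi_2$ and $\rho_1$ mapping onto the same space, and let $\eta>0$. Then $\D_1\oplus\D_2$, with the seminorm
\[
(d_1,d_2)\mapsto\max\{\Lip^1(d_1),\ \Lip^2(d_2),\ \eta^{-1}\|\pi_2(d_1)-\rho_1(d_2)\|\}
\]
and the maps $\pi_1$ and $\rho_2$, is a tunnel of extent at most $\chi(\tau_1)+\chi(\tau_2)+\eta$.
\end{theorem}

We now turn to the acting monoids.

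\begin{definition}
A \emph{proper pseudo-metric monoid} $(G,\delta)$ is a metrizable monoid with jointly continuous product, together with a continuous left invariant pseudo-metric whose balls $G[r]=\{g:|g|\leq r\}$ are compact. Here $|g|=\delta(g,e)$ and $e$ is the identity. It is \emph{reduced} if $g=h$ whenever $\delta(gk,hk)=0$ for all $k\in G$.
\end{definition}

Left invariance gives $|gh|\leq|g|+|h|$. If $\delta$ is a metric, then it induces the topology of $G$ since balls are compact, and $(G,\delta)$ is a \emph{proper monoid} in the sense of \cite{Lcov}. If $G$ is a group, then its inverse map is continuous. Indeed, $|g^{-1}|=|g|$, so if $g_n\to g$ then $(g_n^{-1})$ stays in a compact set, and its only cluster point is $g^{-1}$.

\begin{definition}[after \cite{Lcov}]
For $\eps>0$, let $\UIso{\eps}{G_1}{G_2}$ be the set of pairs of maps $\varsigma_1:G_1[1/\eps]\to G_2$ and $\varsigma_2:G_2[1/\eps]\to G_1$ which preserve the identity and satisfy
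\begin{equation}\label{uiso-eq}
\left|\delta_k(\varsigma_j(g)\varsigma_j(g'),h)-\delta_j(gg',\varsigma_k(h))\right|\leq\eps
\end{equation}
for all $\{j,k\}=\{1,2\}$, $g,g'\in G_j[1/\eps]$ and $h\in G_k[1/\eps]$. We let $\Upsilon(G_1,G_2)$ be the minimum of $\sqrt2/2$ and $\inf\{\eps>0:\UIso{\eps}{G_1}{G_2}\neq\emptyset\}$.
\end{definition}

\begin{lemma}[after \cite{Lcov}]\label{uiso-lemma}
Let $(\varsigma,\varkappa)\in\UIso{\eps}{G}{H}$. Then $|\varsigma(g)|\leq|g|+\eps$ on $G[1/\eps]$. If $2r+\eps\leq1/\eps$ and $g,g'\in G[r]$, then each of the numbers
\[
\delta_G(g,\varkappa\varsigma(g)),\qquad|\delta_H(\varsigma(g),\varsigma(g'))-\delta_G(g,g')|,\qquad\delta_H(\varsigma(g)\varsigma(g'),\varsigma(gg'))
\]
is at most $2\eps$.
\end{lemma}

\begin{proof}
Taking $g'=e$ in (\ref{uiso-eq}) gives $|\delta_H(\varsigma(g),h)-\delta_G(g,\varkappa(h))|\leq\eps$. With $h=e$, we get the first claim. With $h=\varsigma(g)$, we get $\delta_G(g,\varkappa\varsigma(g))\leq\eps$ whenever $|g|\leq1/\eps-\eps$. The last two bounds follow on taking $h=\varsigma(g')$ here, and $h=\varsigma(gg')$ in (\ref{uiso-eq}).
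\end{proof}

\begin{definition}[\cite{Lcov}]
A \emph{Lipschitz dynamical system} $(\A,\Lip,G,\delta,\alpha)$ is an $F$-\qcms, a proper monoid, and a strongly continuous action of $G$ on $\A$ by positive unital maps such that $g\mapsto\dil\alpha^g$ is bounded on balls. It is a \emph{Lipschitz C*-dynamical system} if $G$ is a group acting by *-automorphisms.
\end{definition}

The covariant propinquity depends on an action only through the orbits of states. This suggests the next definition.

\begin{definition}
An \emph{orbit system} $\bA=(\A,\Lip,G,\delta,\Omega)$ is an $F$-\qcms, a proper pseudo-metric monoid, and a convex set $\Omega$ of continuous maps $G\to\St(\A)$ such that:
\begin{enumerate}
\item $\Omega$ is compact for the topology of uniform convergence on balls,
\item if $\omega\in\Omega$ and $g\in G$, then $h\mapsto\omega(gh)$ belongs to $\Omega$,
\item $\{\omega(e):\omega\in\Omega\}=\St(\A)$.
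\end{enumerate}
We identify a Lipschitz dynamical system with the orbit system given by $\Omega=\{g\mapsto\varphi\circ\alpha^g:\varphi\in\St(\A)\}$.
\end{definition}

\begin{definition}
An \emph{$\eps$-tunnel} between orbit systems $\bA_1$ and $\bA_2$ is a tunnel $\tau$ of extent at most $\eps$ between the underlying spaces, together with $(\varsigma_1,\varsigma_2)\in\UIso{\eps}{G_1}{G_2}$, such that for all $\{j,k\}=\{1,2\}$ and $\omega\in\Omega_j$, there is $\omega'\in\Omega_k$ with
\begin{equation}\label{reach-eq}
\m_\tau(\omega(g),\omega'(\varsigma_j(g)))\leq\eps\quad\text{for all }g\in G_j[1/\eps].
\end{equation}
The \emph{covariant propinquity} $\cprop(\bA_1,\bA_2)$ is the minimum of $\sqrt2/2$ and the infimum of all $\eps$ for which an $\eps$-tunnel exists.
\end{definition}

Between Lipschitz dynamical systems, and by compactness of $\Omega_k$, an $\eps$-tunnel is the same as an $\eps$-covariant tunnel of $\eps$-magnitude at most $\eps$ in the sense of \cite{Lcov}. So $\cprop$ extends the distance of \cite{Lcov,LCauchy}. An $\eps$-tunnel is an $\eps'$-tunnel for all $\eps'\geq\eps$. Moreover $\cprop$ dominates $\Upsilon$ and $\min\{\sqrt2/2,\dprop\}$, and it equals $\Upsilon$ when both algebras are $\C$. The proof of the triangle inequality in \cite{Lcov} carries over as follows.

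\begin{lemma}
$\cprop$ is a pseudo-metric on orbit systems, and $\Upsilon$ is a pseudo-metric on proper pseudo-metric monoids.
\end{lemma}

\begin{proof}
For $j=1,2$, let $(\tau_j,\varsigma_j,\varkappa_j)$ be an $\eps_j$-tunnel from $\bA_j$ to $\bA_{j+1}$, with $\eps_j\leq\sqrt2/2$, and let $\eps=\eps_1+\eps_2$. Since $\eps\eps_j\leq1$, we have $1/\eps+\eps_1\leq1/\eps_2$ and $1/\eps+\eps_2\leq1/\eps_1$. So $\varsigma_1$ maps $G_1[1/\eps]$ into $G_2[1/\eps_2]$, and $\varkappa_2$ maps $G_3[1/\eps]$ into $G_2[1/\eps_1]$. Two applications of (\ref{uiso-eq}) give $(\varsigma_2\varsigma_1,\varkappa_1\varkappa_2)\in\UIso{\eps}{G_1}{G_3}$. The tunnel $\tau$ of Theorem (\ref{dual-thm}) satisfies $\m_\tau(\varphi,\psi)\leq\m_{\tau_1}(\varphi,\theta)+\eta+\m_{\tau_2}(\theta,\psi)$ for every state $\theta$ of $\A_2$. Two applications of (\ref{reach-eq}) then show that we have an $(\eps+\eta)$-tunnel, for any $\eta>0$.
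\end{proof}

\section{Cauchy sequences of proper monoids for $\Upsilon$}

Right translations need not pass to a Gromov-Hausdorff limit of monoids. We therefore take the limit for a finer metric, for which they are Lipschitz.

\begin{notation}
We fix a free ultrafilter $\U$ on $\N$, and ``almost all $n$'' refers to $\U$. A sequence $(g_n)$ with $g_n\in G_n$ is \emph{bounded} if $\sup_n|g_n|<\infty$. A family of pseudo-metric spaces is \emph{uniformly totally bounded} if for every $t>0$ there is $N$ such that each member can be partitioned into at most $N$ sets of diameter at most $t$.
\end{notation}

We allow for auxiliary pseudo-metrics $u_n$. They will be zero in our applications to $\Upsilon$, and will record the actions in the next section.

\begin{hypothesis}\label{hyp}
For each $n\in\N$, let $(G_n,\delta_n)$ be a proper pseudo-metric monoid, and let $u_n$ be a pseudo-metric on $G_n$ with $u_n(gh,gk)\leq u_n(h,k)$. Set $\gamma_n=\delta_n+u_n$. We assume that $u_n\leq M$ for some constant $M$, and that for every $r$, the family $(G_n[r],\gamma_n)_{n\in\N}$ is uniformly totally bounded.
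\end{hypothesis}

Imitating Busemann's metric on isometry groups \cite{Busemann}, we set
\[
\dd_n(g,h)=\sup_{k\in G_n}2^{-|k|}\gamma_n(gk,hk).
\]

\begin{lemma}\label{d-lemma}
Under Hypothesis (\ref{hyp}), we have $\gamma_n\leq\dd_n\leq\delta_n+2+M$ and
\begin{equation}\label{product-eq}
\dd_n(gh,g'h')\leq2^{|h|}\dd_n(g,g')+\dd_n(h,h').
\end{equation}
For every $r$, the family $(G_n[r],\dd_n)_{n\in\N}$ is uniformly totally bounded.
\end{lemma}

\begin{proof}
The first bounds follow from the choice $k=e$ and from
\begin{equation}\label{tail-eq}
\gamma_n(gk,hk)\leq\delta_n(g,h)+2|k|+M.
\end{equation}
Since $|hk|\leq|h|+|k|$, we have $\dd_n(gh,g'h)\leq2^{|h|}\dd_n(g,g')$. Since left translations do not increase $\gamma_n$, we have $\dd_n(g'h,g'h')\leq\dd_n(h,h')$. This proves (\ref{product-eq}).

Let $r,t>0$. Choose $s$ such that $2^{-x}(2r+2x+M)\leq t$ for $x\geq s$. For $\gamma_n$, take a $t$-dense subset $E_n$ of $G_n[s]$ and a partition of $G_n[r+s]$ into sets of diameter at most $t$, both of cardinality bounded in $n$. Call $g,h\in G_n[r]$ equivalent if $gk$ and $hk$ lie in the same piece for every $k\in E_n$. The number of classes is bounded in $n$. If $g$ and $h$ are equivalent, then $\gamma_n(gk,hk)\leq3t$ for all $k\in G_n[s]$, so $\dd_n(g,h)\leq3t$ by (\ref{tail-eq}).
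\end{proof}

\begin{theorem}\label{limit-thm}
Assume Hypothesis (\ref{hyp}). Let $G$ be the set of classes $[g_n]$ of bounded sequences modulo the relation $\lim_\U\dd_n(g_n,h_n)=0$, and set $\dd=\lim_\U\dd_n$ and $\delta=\lim_\U\delta_n$. With the pointwise product and the topology of $\dd$, the pair $(G,\delta)$ is a proper pseudo-metric monoid. It is a group if every $G_n$ is a group. Moreover:
\begin{enumerate}
\item If $[g_n]\neq[h_n]$, then $\lim_\U\gamma_n(g_nk_n,h_nk_n)>0$ for some bounded sequence $(k_n)$.
\item For every $\eps>0$, there is a finite set $E$ of bounded sequences such that, for almost all $n$, there is $(\varsigma,\varkappa)\in\UIso{\eps}{G}{G_n}$ with the following property. For each pair $(g,h)$ of the form $(g,\varsigma(g))$ or $(\varkappa(h),h)$, some $x\in E$ satisfies $\dd(g,[x])\leq\eps/4$ and $\dd_n(h,x_n)\leq\eps/4$.
\end{enumerate}
In particular, $\lim_\U\Upsilon(G_n,G)=0$.
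\end{theorem}

\begin{proof}
A sequence is bounded for $\delta_n$ if and only if it is bounded for $\dd_n$. So $(G,\dd)$ is an ultralimit of pointed spaces, and is thus complete \cite[Lemma I.5.53]{BH}. By (\ref{product-eq}), the product is well defined, satisfies the same inequality, and is continuous. The pseudo-metric $\delta$ is left invariant, and it is continuous since $\delta\leq\dd$. If each $G_n[r+1]$ splits into at most $N$ sets of $\dd_n$-diameter at most $t$, then among any $N+1$ points of $G[r]$, two are within $t$ of each other. So $G[r]$ is closed and totally bounded, hence compact. If the $G_n$ are groups, then $[g_n^{-1}]$ is the inverse of $[g_n]$.

(1) Let $c=\dd([g_n],[h_n])>0$. For almost all $n$, there is $k_n$ such that $2^{-|k_n|}\gamma_n(g_nk_n,h_nk_n)\geq c/2$. Set $k_n=e$ for the other $n$. This sequence is bounded by (\ref{tail-eq}).

(2) Let $r=1/\eps$ and $\eta=\eps/(2^{r+3}+9)$. Let $E$ be a finite set of bounded sequences, containing $(e)_{n\in\N}$, whose classes form an $\eta$-dense subset of $(G[r],\dd)$. For almost all $n$:
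\begin{itemize}
\item $|x_n|\leq r+1$ and $|\delta_n(x_ny_n,z_n)-\delta([x][y],[z])|\leq\eta$ for all $x,y,z\in E$,
\item every $h\in G_n[r]$ satisfies $\dd_n(h,x_n)\leq2\eta$ for some $x\in E$.
\end{itemize}
Indeed, if the second point failed for almost all $n$, the offending elements would define a point of $G[r]$ at distance at least $2\eta$ from every $[x]$.

Fix such an $n$. Call $g\in G$ and $h\in G_n$ related if some $x\in E$ satisfies $\dd(g,[x])\leq2\eta$ and $\dd_n(h,x_n)\leq2\eta$. Note that $2\eta\leq\eps/4$. We can choose identity preserving maps $\varsigma:G[r]\to G_n$ and $\varkappa:G_n[r]\to G$ which send each element to a related one. For three related pairs $(g_i,h_i)$, Inequality (\ref{product-eq}) in $G$ and in $G_n$ gives
\[
|\delta(g_1g_2,g_3)-\delta_n(h_1h_2,h_3)|\leq\eta+2(2^{r+1}+2)\cdot2\eta=\eps.
\]
Both instances of (\ref{uiso-eq}) are of this form.
\end{proof}

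We can now describe the totally bounded classes and the completion for $\Upsilon$.

\begin{theorem}\label{Upsilon-completion-thm}
\leavevmode
\begin{enumerate}
\item A class of proper pseudo-metric monoids is totally bounded for $\Upsilon$ if and only if, for every $r$, its balls $(G[r],\delta)$ are uniformly totally bounded.
\item On reduced proper pseudo-metric monoids, $\Upsilon$ is a complete metric up to isomorphisms of topological monoids which preserve $\delta$, and the proper monoids are dense. The same holds with groups in place of monoids.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $r,t>0$, and take $\eps\leq\min\{t,1/2\}$ with $2r+\eps\leq1/\eps$. If $\Upsilon(G,H)<\eps$, then by Lemma (\ref{uiso-lemma}), a partition of $H[r+1]$ into sets of diameter at most $t$ pulls back to a partition of $G[r]$ into sets of diameter at most $3t$. Letting $H$ range over a finite net proves necessity. Conversely, Theorem (\ref{limit-thm}) with $u_n=0$ gives a convergent subsequence of every sequence in the class.

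(2) A Cauchy sequence is totally bounded. So a subsequence, and hence the sequence, converges to the monoid of Theorem (\ref{limit-thm}) with $u_n=0$. That monoid is reduced by Assertion (1) of the same theorem. This proves completeness.

For density, apply Theorem (\ref{limit-thm}) with $u_n=0$ to a constant sequence. We obtain $(G,\delta)$ at distance zero from the given monoid. Since $u_n=0$, the metric $\dd$ is left invariant, and $\delta\leq\dd\leq\delta+2$. For $t\in(0,1)$, the metric $(1-t)\delta+t\dd$ makes $G$ a proper monoid. The identity maps show that it is within $2t$ of $(G,\delta)$. Both arguments preserve the class of groups.

Last, let $G$ and $H$ be reduced, with $(\varsigma_n,\varkappa_n)\in\UIso{\eps_n}{G}{H}$ and $\eps_n\to0$. As balls are compact, the pointwise limits $\varsigma$ and $\varkappa$ along $\U$ exist, and they satisfy (\ref{uiso-eq}) everywhere with $\eps=0$. Write $\sim$ for distance zero, a relation preserved by left translations. By Lemma (\ref{uiso-lemma}), both maps preserve distances, and up to $\sim$ they are multiplicative and inverse to each other. Thus
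\[
\varsigma(gg')\varsigma(k)\sim\varsigma(gg'k)\sim\varsigma(g)\varsigma(g'k)\sim\varsigma(g)\varsigma(g')\varsigma(k).
\]
Every element of $H$ is equivalent to some $\varsigma(k)$, and $H$ is reduced, so $\varsigma$ is multiplicative. So is $\varkappa$, by symmetry. Then $\varkappa\varsigma(g)k\sim\varkappa\varsigma(g)\varkappa\varsigma(k)=\varkappa\varsigma(gk)\sim gk$, so $\varkappa\varsigma$ is the identity, and likewise for $\varsigma\varkappa$. In a reduced monoid, compactness of balls shows that $g_n\to g$ if and only if $\delta(g_nk,gk)\to0$ for all $k$. Hence $\varsigma$ is a homeomorphism.
\end{proof}

It remains to decide when the limit is a proper monoid. The answer is a local form of the regularity used in \cite[Theorem 3.4]{LCauchy}.

\begin{definition}
A sequence $(G_n,\delta_n)$ of proper monoids is \emph{locally regular} if, for all bounded sequences $(g_n)$, $(h_n)$ and $(k_n)$,
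\[
\lim_{n\to\infty}\delta_n(g_n,h_n)=0\implies\lim_{n\to\infty}\delta_n(g_nk_n,h_nk_n)=0.
\]
\end{definition}

This property passes to subsequences, as one sees by using $e$ at the missing indices.

\begin{corollary}\label{Upsilon-cor}
A Cauchy sequence of proper monoids for $\Upsilon$ converges to a proper monoid if and only if it is locally regular. A proper monoid which is a limit of proper groups is a proper group.
\end{corollary}

\begin{proof}
Let $(G,\delta)$ be a proper monoid and $(\varsigma_n,\varkappa_n)\in\UIso{\eps_n}{G_n}{G}$ with $\eps_n\to0$. For bounded sequences and large $n$, Lemma (\ref{uiso-lemma}) gives
\[
\delta_n(g_nk_n,h_nk_n)\leq\delta(\varsigma_n(g_n)\varsigma_n(k_n),\varsigma_n(h_n)\varsigma_n(k_n))+6\eps_n.
\]
If $\delta_n(g_n,h_n)\to0$, then $\delta(\varsigma_n(g_n),\varsigma_n(h_n))\to0$. The product of $G$ is uniformly continuous on balls, so the right-hand side tends to $0$.

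Conversely, a Cauchy sequence converges to the monoid of Theorem (\ref{limit-thm}) with $u_n=0$. Suppose $[g_n]\neq[h_n]$ and $\delta([g_n],[h_n])=0$. By Assertion (1) of that theorem, there are a bounded sequence $(k_n)$ and a subsequence along which $\delta_n(g_n,h_n)\to0$ while $\delta_n(g_nk_n,h_nk_n)$ stays away from $0$. So if the sequence is locally regular, then $\delta$ is a metric. The last claim follows from the uniqueness of limits in Theorem (\ref{Upsilon-completion-thm}).
\end{proof}

\begin{example}\label{S3-ex}
Let $s$ be a transposition in the symmetric group $S_3$. For $g\neq h$ and $n\geq1$, set $\delta_n(g,h)=1/n$ if $g^{-1}h=s$, and $\delta_n(g,h)=1$ otherwise. These are left invariant metrics, and the identity maps show that $(S_3,\delta_n)$ is a Cauchy sequence. If $k\notin\{e,s\}$, then $\delta_n(k,sk)=1$ while $\delta_n(e,s)\to0$. So $\Upsilon$ is not complete on proper groups.
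\end{example}

\section{Cauchy Sequences for the Covariant Propinquity}

Two quantities describe the orbits of a system.

\begin{notation}
For an orbit system $\bA=(\A,\Lip,G,\delta,\Omega)$, and for $g,h\in G$, $r\geq0$ and $K\geq1$, we set
\begin{align*}
u(g,h)&=\sup_{\omega\in\Omega}\mk_\Lip(\omega(g),\omega(h)),\\
\Delta(r,K)&=\sup_{\omega_1,\omega_2\in\Omega}\ \sup_{g\in G[r]}\big(\mk_\Lip(\omega_1(g),\omega_2(g))-K\,\mk_\Lip(\omega_1(e),\omega_2(e))\big).
\end{align*}
These symbols inherit the index of $\bA$, if any.
\end{notation}

We have $\Delta\geq0$. The pseudo-metric $u$ is bounded by the diameter of $\St(\A)$. It is continuous since $\Omega$ is compact, and $u(gh,gk)\leq u(h,k)$ since $\Omega$ is translation invariant. For a Lipschitz dynamical system,
\[
u(g,h)=\sup\{\|\alpha^g(a)-\alpha^h(a)\|:\Lip(a)\leq1\},
\]
which is the distance $\mathrm{mkD}_\Lip(\alpha^g,\alpha^h)$ used in \cite{LCauchy}. Moreover $\Delta(r,K)=0$ if and only if $\dil\alpha^g\leq K$ on $G[r]$.

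\begin{lemma}\label{stability-lemma}
If $(\tau,\varsigma,\varkappa)$ is an $\eps$-tunnel from $\bA_1$ to $\bA_2$, and if $r\leq1/\eps$ and $g,h\in G_1[r]$, then
\[
u_1(g,h)\leq u_2(\varsigma(g),\varsigma(h))+2\eps\quad\text{and}\quad\Delta_1(r,K)\leq\Delta_2(r+\eps,K)+2(K+1)\eps.
\]
\end{lemma}

\begin{proof}
Replace each orbit $\omega\in\Omega_1$ by the orbit $\omega'$ of (\ref{reach-eq}). This changes each distance in the definitions of $u_1$ and $\Delta_1$ by at most $2\eps$. Moreover $\varsigma(e)=e$, and $\varsigma$ maps $G_1[r]$ into $G_2[r+\eps]$.
\end{proof}

\begin{lemma}\label{recognition-lemma}
An orbit system is a Lipschitz dynamical system if and only if $\delta$ is a metric and for every $r$ there is $K$ with $\Delta(r,K)=0$.
\end{lemma}

\begin{proof}
Only sufficiency needs a proof. The map $\omega\mapsto\omega(e)$ is injective, so it is an affine homeomorphism from $\Omega$ onto $\St(\A)$. Let $\varphi\mapsto\omega_\varphi$ be its inverse. By Kadison's representation theorem, each continuous real affine function on $\St(\A)$ is the evaluation at a unique self-adjoint element. So the formula $\varphi(\alpha^g(a))=\omega_\varphi(g)(a)$ defines positive unital maps $\alpha^g$, and $\alpha^e$ is the identity. The orbit $h\mapsto\omega_\varphi(gh)$ starts at $\varphi\circ\alpha^g$, so $\alpha^{gh}=\alpha^g\circ\alpha^h$. The action is strongly continuous, because $(\varphi,g)\mapsto\omega_\varphi(g)(a)$ is continuous and $\St(\A)$ is compact. Last, $\Delta(r,K)=0$ gives $\dil\alpha^g\leq K$ on $G[r]$.
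\end{proof}

We next place a limit for the dual propinquity inside the C*-ultraproduct $\A_\U$ of a sequence $(\A_n)$. A \emph{limit state} of $\A_\U$ is a state of the form $[x_n]\mapsto\lim_\U\psi_n(x_n)$, with $\psi_n\in\St(\A_n)$. Limit states form a convex set, and for each self-adjoint element, one of them attains the maximum of its spectrum. By the Hahn-Banach theorem, they are weak* dense in $\St(\A_\U)$.

\begin{lemma}\label{ultra-lemma}
Let $\tau_n=(\D_n,\Lip^n,\pi_n,\rho_n)$ be tunnels from $(\A,\Lip)$ to $(\A_n,\Lip_n)$ with extents $\chi_n\to0$, and write $\m_n=\m_{\tau_n}$.
\begin{enumerate}
\item There is an injective unital *-morphism $\iota:\A\to\A_\U$ with $\iota(a)=[\rho_n(d_n)]$ whenever $\pi_n(d_n)=a$ for all $n$ and $\sup_n\Lip^n(d_n)<\infty$.
\item If $\Psi$ is the limit state given by $(\psi_n)$, then $\Psi\circ\iota$ is the only state $\varphi$ of $\A$ with $\lim_\U\m_n(\varphi,\psi_n)=0$. We denote it by $\Lim\psi_n$.
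\item $\mk_\Lip(\Lim\psi_n,\Lim\psi_n')=\lim_\U\mk_{\Lip_n}(\psi_n,\psi'_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a sequence $(d_n)$ as in (1) a lift of $a$. Every $a\in\dom\Lip$ has a lift with $\Lip^n(d_n)\to\Lip(a)$. Evaluating at states gives, for $d\in\dom\Lip^n$,
\[
\|d\|\leq\min\{\|\pi_n(d)\|,\|\rho_n(d)\|\}+\chi_n\Lip^n(d).
\]
So lifts are bounded in norm, and $\|\rho_n(d_n)\|\to\|a\|$. Hence $\iota$ is well defined, unital, real linear and isometric on $\dom\Lip$. If $(d_n)$ and $(d_n')$ lift $a$ and $a'$, then $(d_n\star d_n')$ lifts $a\star a'$, because $F$ is nondecreasing. So $\iota$ preserves both products $\star$. Its continuous complex linear extension is therefore an injective *-morphism.

Choose $\varphi_n\in\St(\A)$ with $\m_n(\varphi_n,\psi_n)\leq\chi_n$. Their limit $\varphi$ along $\U$ satisfies $\lim_\U\m_n(\varphi,\psi_n)=0$. For any state $\varphi$ with this property and any lift $(d_n)$ of $a$, we have $|\varphi(a)-\psi_n(\rho_n(d_n))|\leq\Lip^n(d_n)\m_n(\varphi,\psi_n)$. So $\varphi=\Psi\circ\iota$. This proves (2), and (3) follows by the triangle inequality.
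\end{proof}

The following compactness theorem assumes neither equicontinuity nor a Lipschitz bound.

\begin{theorem}\label{compactness-thm}
Let $\bA_n=(\A_n,\Lip_n,G_n,\delta_n,\Omega_n)$ be orbit systems such that:
\begin{enumerate}
\item $(\A_n,\Lip_n)$ converges for $\dprop$ to an $F$-{\qcms} $(\A,\Lip)$,
\item for every $r$, the family $(G_n[r],\delta_n+u_n)_{n\in\N}$ is uniformly totally bounded.
\end{enumerate}
Then there is an orbit system $\bA=(\A,\Lip,G,\delta,\Omega)$, with $(G,\delta)$ given by Theorem (\ref{limit-thm}), such that $\lim_\U\cprop(\bA_n,\bA)=0$.
\end{theorem}

\begin{proof}
Take tunnels as in Lemma (\ref{ultra-lemma}). Each $u_n$ is bounded by $2\chi_n$ plus the diameter of $\St(\A)$, so Hypothesis (\ref{hyp}) holds. For a sequence of orbits $\omega_n\in\Omega_n$, set
\[
\omega([g_n])=\Lim\omega_n(g_n).
\]
Each $\omega_n$ is $1$-Lipschitz for $\dd_n$, since $u_n\leq\dd_n$. By Lemma (\ref{ultra-lemma}), $\omega$ is well defined and $1$-Lipschitz for $\dd$. Let $\Omega^0$ be the set of these maps. It is convex and translation invariant, because each $\Omega_n$ is. Every state of $\A$ is of the form $\Lim\psi_n$, hence of the form $\omega(e)$. The closure $\Omega$ of $\Omega^0$ is compact by the Arzel\`a-Ascoli theorem, and thus defines an orbit system.

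Let $\eps>0$, and let $E$ be given by Theorem (\ref{limit-thm}). For $\omega\in\Omega$ and $\omega'\in\Omega_n$, set
\[
\nu_n(\omega,\omega')=\max_{x\in E}\m_n(\omega([x]),\omega'(x_n)).
\]
If $\omega\in\Omega^0$ comes from $(\omega_n)$, then $\lim_\U\nu_n(\omega,\omega_n)=0$. Some finite subset of $\Omega^0$ is $\eps/4$-dense in $\Omega$ for the uniform distance on $\{[x]:x\in E\}$. So for almost all $n$, every $\omega\in\Omega$ has some $\omega'\in\Omega_n$ with $\nu_n(\omega,\omega')\leq\eps/2$. Also, for almost all $n$, every $\omega'\in\Omega_n$ has some $\omega\in\Omega$ with $\nu_n(\omega,\omega')\leq\eps/2$. Otherwise, a sequence of offending orbits would define an element of $\Omega^0$, and this would contradict the limit above.

Let $(\varsigma,\varkappa)$ be as in Theorem (\ref{limit-thm}), and let $(g,h)$ be of the form $(g,\varsigma(g))$ or $(\varkappa(h),h)$. Since orbits are $1$-Lipschitz,
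\[
\m_n(\omega(g),\omega'(h))\leq\eps/4+\nu_n(\omega,\omega')+\eps/4.
\]
Hence $(\tau_n,\varsigma,\varkappa)$ is an $\eps$-tunnel for almost all $n$.
\end{proof}

Suppose that the $\bA_n$ in this theorem are Lipschitz dynamical systems. The monoid of bounded sequences $g=(g_n)$ then acts on $\A_\U$ by the positive unital maps $\beta^g[x_n]=[\alpha_n^{g_n}(x_n)]$. By Lemma (\ref{ultra-lemma}), the set $\Omega^0$ of the proof is
\begin{equation}\label{Omega0-eq}
\Omega^0=\{[g]\mapsto\Psi\circ\beta^g\circ\iota:\Psi\text{ is a limit state of }\A_\U\}.
\end{equation}

\begin{corollary}\label{Gromov-cor}
Let $F$ be continuous. Then $\cprop$ is complete on orbit systems. A class of orbit systems is totally bounded if and only if:
\begin{enumerate}
\item its {\qcms s} form a totally bounded class for $\dprop$,
\item for every $r$, its balls $(G[r],\delta+u)$ are uniformly totally bounded.
\end{enumerate}
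If the class consists of Lipschitz dynamical systems, and if for every $r$ some $K$ satisfies $\dil\alpha^g\leq K$ on $G[r]$ throughout the class, then $\delta+u$ may be replaced by $\delta$.
\end{corollary}

\begin{proof}
Condition (1) is clearly necessary. Condition (2) is necessary by the argument of Theorem (\ref{Upsilon-completion-thm}). Indeed, each ball is totally bounded for the continuous pseudo-metric $\delta+u$, and by Lemmas (\ref{uiso-lemma}) and (\ref{stability-lemma}), pulling back a partition along an $\eps$-tunnel increases diameters by at most $4\eps$. Conversely, under (1) and (2), every sequence has a convergent subsequence, by Theorems (\ref{dual-thm}) and (\ref{compactness-thm}). This applies in particular to Cauchy sequences, which proves completeness.

For the last claim, (1) implies that the state spaces are uniformly totally bounded, again by pulling back partitions. Partition $\St(\A)$ into at most $N$ sets of diameter at most $t$, and pick a state $\varphi_i$ in each. Classify the elements $g\in G[r]$ according to the pieces which contain the states $\varphi_i\circ\alpha^g$. There are at most $N^N$ classes, each of $u$-diameter at most $(2K+1)t$. It remains to take a common refinement with a partition for $\delta$.
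\end{proof}

We now come to our main result.

\begin{definition}
A sequence $\bA_n=(\A_n,\Lip_n,G_n,\delta_n,\alpha_n)$ of Lipschitz dynamical systems is:
\begin{enumerate}
\item[(R)] \emph{locally regular} if $(G_n,\delta_n)$ is,
\item[(E)] \emph{locally equicontinuous} if $u_n(g_n,h_n)\to0$ for all bounded sequences with $\delta_n(g_n,h_n)\to0$,
\item[(L)] \emph{asymptotically Lipschitz} if for every $r$ there is $K$ with $\Delta_n(r,K)\to0$.
\end{enumerate}
\end{definition}

All three properties pass to subsequences.

\begin{theorem}\label{main-thm}
Let $(\bA_n)$ be a sequence of Lipschitz dynamical systems.
\begin{enumerate}
\item If $(\bA_n)$ converges for $\cprop$ to a Lipschitz dynamical system, then it satisfies {\rm(R)}, {\rm(E)} and {\rm(L)}.
\item Suppose that $(\A_n,\Lip_n)$ converges to $(\A,\Lip)$ for $\dprop$, and that for every $r$ the balls $(G_n[r],\delta_n)$ are uniformly totally bounded. If {\rm(R)}, {\rm(E)} and {\rm(L)} hold, then a subsequence converges to a Lipschitz dynamical system $(\A,\Lip,G,\delta,\alpha)$.
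\item If $F$ is continuous and $(\bA_n)$ is Cauchy for $\cprop$, then it converges to a Lipschitz dynamical system if and only if it satisfies {\rm(R)}, {\rm(E)} and {\rm(L)}.
\end{enumerate}
In (2) and (3), if all $G_n$ are groups then so is $G$. If all the actions are by completely positive maps, or all by *-endomorphisms, then so is $\alpha$.
\end{theorem}

\begin{proof}
(1) Condition (R) follows from Corollary (\ref{Upsilon-cor}). Take $\eps_n$-tunnels $(\tau_n,\varsigma_n,\varkappa_n)$ from $\bA_n$ to the limit, with $\eps_n\to0$. For bounded sequences and large $n$, Lemma (\ref{stability-lemma}) gives
\[
u_n(g_n,h_n)\leq u(\varsigma_n(g_n),\varsigma_n(h_n))+2\eps_n,\qquad\Delta_n(r,K)\leq\Delta(r+1,K)+2(K+1)\eps_n.
\]
The first inequality gives (E), as $u$ is uniformly continuous for $\delta$ on balls. The second gives (L), once $K$ bounds $\dil\alpha^g$ on $G[r+1]$.

(2) By (E), for all $r,t>0$ there is $s>0$ such that, for large $n$, subsets of $G_n[r]$ of $\delta_n$-diameter at most $s$ have $u_n$-diameter at most $t$. The finitely many remaining balls are totally bounded for $\delta_n+u_n$. So Theorem (\ref{compactness-thm}) applies, and a subsequence converges to an orbit system $(\A,\Lip,G,\delta,\Omega)$.

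Suppose $[g_n]\neq[h_n]$ and $\delta([g_n],[h_n])=0$. By Theorem (\ref{limit-thm}), there are a bounded sequence $(k_n)$ and a subsequence along which $\delta_n(g_n,h_n)\to0$ while $(\delta_n+u_n)(g_nk_n,h_nk_n)$ stays away from $0$. Along it, (R) gives $\delta_n(g_nk_n,h_nk_n)\to0$, and then (E) gives $u_n(g_nk_n,h_nk_n)\to0$. This is a contradiction, so $\delta$ is a metric. Lemma (\ref{stability-lemma}) gives $\Delta(r,K)\leq\limsup_n\Delta_n(r+1,K)$, which is $0$ for some $K$ by (L). By Lemma (\ref{recognition-lemma}), $\Omega$ is the set of orbits of an action $\alpha$, and the limit is a Lipschitz dynamical system.

(3) The spaces $(\A_n,\Lip_n)$ converge by Theorem (\ref{dual-thm}), and the balls are uniformly totally bounded by Theorem (\ref{Upsilon-completion-thm}). So (3) follows from (1) and (2).

The claim on groups is part of Theorem (\ref{limit-thm}). Every orbit in $\Omega$ is determined by its value at $e$. So (\ref{Omega0-eq}) gives $\Psi\circ\beta^g\circ\iota=\Psi\circ\iota\circ\alpha^{[g]}$ for all limit states $\Psi$, and therefore
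\[
\beta^g\circ\iota=\iota\circ\alpha^{[g]}.
\]
Complete positivity and multiplicativity pass from the $\alpha_n^{g_n}$ to $\beta^g$. As $\iota$ is an injective *-morphism, they pass to $\alpha^{[g]}$.
\end{proof}

The convergence statements of \cite[Theorem 4.3]{LCauchy} and, for Cauchy sequences, of \cite[Corollary 4.4]{LCauchy} are special cases of Assertions (2) and (3). In both, the monoids converge to a proper monoid, which gives (R). The equicontinuity assumed there gives (E), and the bound on dilations gives $\Delta_n(r,K)=0$ for a suitable $K$. We close this section by showing that our conditions are independent, and strictly weaker than those.

\begin{example}
Endow $C(X)$ with its Lipschitz seminorm, for $X$ a finite subset of $\R$. Let $f:X\to Y$ be a surjection between two such sets which moves points by at most $s$. By McShane's extension theorem, $C(X\cup Y)$ with the restriction maps is a tunnel $\tau$. Its extent is at most $s$, and $\m_\tau(\varphi,f_\ast\varphi)\leq s$. If $f$ is equivariant for actions of one proper group, then the two systems are thus within $s$ for $\cprop$. Below, $n\geq2$.
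\begin{enumerate}
\item The groups of Example (\ref{S3-ex}), acting on $\C$, form a Cauchy sequence for which only (R) fails.
\item Let $\Z/2$, with diameter $1/n$, exchange the points of $\{0,1\}$. This sequence is Cauchy, and only (E) fails.
\item Let $\Z/2$, with diameter $1$, exchange the points $1/n$ and $1$ of $\{0,1/n,1\}$. This sequence is Cauchy, and only (L) fails: $\Delta_n(1,K)\geq1-K/n$.
\item Let $\Z/2$, with diameter $1$, exchange the points $1/n^2$ and $1/n$ of $\{0,1/n^2,1/n\}$. This sequence converges to the trivial action on a point, although the generator has dilation at least $n$. No subsequence satisfies the bound on dilations assumed in \cite{LCauchy}.
\end{enumerate}
\end{example}

\section{The Completion of the Class of Lipschitz C*-dynamical Systems}

When (L) fails, the limit action may move the limit algebra outside of itself.

\begin{definition}\label{observed-def}
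Let $(\A,\Lip)$ be an $F$-{\qcms} and $(G,\delta)$ a proper pseudo-metric group. Let $\E$ be a separable C*-algebra containing $\A$ as a unital C*-subalgebra, and let $\beta$ be a strongly continuous action of $G$ on $\E$ by *-automorphisms. The associated \emph{observed system} is the orbit system $(\A,\Lip,G,\delta,\Omega_\beta)$, where
\[
\Omega_\beta=\{g\mapsto(\Phi\circ\beta^g)|_\A:\Phi\in\St(\E)\}.
\]
\end{definition}

No Lipschitz condition is imposed on $\beta$. To approximate an observed system, we build a quantum metric on $\E$ which is close to $\Lip$ and makes $\beta$ Lipschitz. Every separable unital C*-algebra carries a Lip-norm \cite{R02}. The difficulty here is to keep the same quasi-Leibniz inequality as $\Lip$. We use the fixed point method of Hutchinson \cite{Hutchinson}, and write $\aco$ for the closed complex absolutely convex hull.

\begin{lemma}\label{Q-lemma}
In the setting of Definition (\ref{observed-def}), let $\eta>0$. There is a compact absolutely convex subset $Q$ of the unit ball of $\E$ such that $1\in Q$, the span of $Q\cap\sa{\E}$ is dense in $\sa{\E}$, and for all $a\in\dom\Lip$ and $g\in G$:
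\[
QQ\subseteq4Q,\qquad aQ\cup Qa\subseteq(\|a\|+\eta\Lip(a))Q,\qquad\beta^g(Q)\subseteq2^{1+|g|}Q.
\]
\end{lemma}

\begin{proof}
Let $S=\{a\in\dom\Lip:\|a\|+\eta\Lip(a)\leq1\}$, and let $\Sigma$ be the set of finite products of elements of $S$. We first prove that $\Sigma$ is totally bounded.

Fix $\mu\in\St(\E)$. Let $B_0=\{b\in\dom\Lip:\Lip(b)\leq1,\ \mu(b)=0\}$, which is compact, and let $R=\max_{b\in B_0}\|b\|$. Let $P_m$ be $\aco$ of the set of products of $m$ elements of $B_0$, with $P_0=\aco\{1\}$. It is compact, and its elements have norm at most $R^m$. Let $a_1,\dots,a_k\in S$ and $\sigma=\sum_i\Lip(a_i)$. Since $\|a_i\|\leq1-\eta\Lip(a_i)$,
\[
\|a_1\cdots a_k\|\leq\exp(-\eta\sigma).
\]
Write $a_i=\mu(a_i)1+\Lip(a_i)b_i$ with $b_i\in B_0$, and expand the product. We have $|\mu(a_i)|\leq1$, and the $m$-th elementary symmetric function of the numbers $\Lip(a_i)$ is at most $\sigma^m/m!$. So for any $T>0$, the product either has norm at most $\exp(-\eta T)$, or lies in $\sum_{m\geq0}\frac{T^m}{m!}P_m$. This set is compact, since $\sum_m(TR)^m/m!<\infty$. Hence $\Sigma$ is totally bounded.

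Choose a compact set $X$ of self-adjoint contractions in $\E$ which contains $1$ and has dense span in $\sa{\E}$. For a nonempty compact subset $Y$ of the unit ball, set
\[
\Theta(Y)=\aco\Big(\Sigma\Big(X\cup\tfrac14YY\cup\bigcup_{g\in G}2^{-1-|g|}\beta^g(Y)\Big)\Sigma\Big).
\]
The union over $G$ is totally bounded. Indeed, the part with $|g|\leq r$ is a continuous image of $G[r]\times Y$, and the rest has norm at most $2^{-r}$. So $\Theta(Y)$ is a compact subset of the unit ball. The elements of $\Sigma$ are contractions, the maps $\beta^g$ are isometries, and the product is $1$-Lipschitz in each variable on the unit ball. Hence $\Theta$ is $\frac12$-Lipschitz for the Hausdorff distance, which is complete on nonempty compact subsets of the unit ball. Let $Q$ be its fixed point. Since $1\in\Sigma$ and $\Sigma\Sigma\subseteq\Sigma$, the equality $\Theta(Q)=Q$ gives $X\subseteq Q$, $\Sigma Q\Sigma\subseteq Q$, and the three inclusions.
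\end{proof}

\begin{theorem}\label{completion-thm}
\leavevmode
\begin{enumerate}
\item If $F$ is continuous, then every Cauchy sequence of Lipschitz C*-dynamical systems converges for $\cprop$ to an observed system.
\item If $F=F_{C,D}$ with $C\geq1$ and $D>0$, then every observed system is a limit for $\cprop$ of Lipschitz C*-dynamical systems.
\end{enumerate}
In the second case, the observed systems, modulo distance zero, are therefore the completion of the class of Lipschitz C*-dynamical systems.
\end{theorem}

\begin{proof}
(1) By Theorem (\ref{dual-thm}) and Corollary (\ref{Gromov-cor}), Theorem (\ref{compactness-thm}) applies, and the sequence converges to the orbit system constructed there. Its monoid $G$ is a group. The maps $\beta^g$ of (\ref{Omega0-eq}) are *-automorphisms of $\A_\U$. Identify $\A$ with $\iota(\A)$, and let $\E$ be the C*-algebra generated by all $\beta^k(\A)$, which is invariant. Orbits in $\Omega^0$ are $1$-Lipschitz for $\dd$, and limit states are dense. So for $a\in\dom\Lip$, by (\ref{product-eq}),
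\[
\|\beta^g\beta^k(a)-\beta^h\beta^k(a)\|\leq\Lip(a)\,\dd([gk],[hk])\leq2^{|[k]|}\Lip(a)\,\dd([g],[h]).
\]
Hence the restriction of $\beta^g$ to $\E$ depends only on $[g]$, and we obtain a strongly continuous action of $G$. The algebra $\E$ is separable because $G$ and $\A$ are. The restrictions of limit states are dense in $\St(\E)$, so $\Omega^0$ is dense in the compact set $\Omega_\beta$. Thus $\Omega=\Omega_\beta$.

(2) Let $\eta=D/4$, and keep $Q$, $\mu$, $B_0$ and $R$ from Lemma (\ref{Q-lemma}) and its proof. Let $p$ be the Minkowski gauge of $Q$, so that $\|\cdot\|\leq p$, and let $Q_{\mathrm{sa}}=Q\cap\sa{\E}$. Fix $0<t\leq\min\{D/12,D/(4C)\}$ and set $\lambda=1-2Ct/D$, which lies in $[\frac12,1)$. Let $\Lip_t$ be the gauge on $\sa{\E}$ of the closed convex symmetric set
\[
B_t=\R1+\lambda B_0+tQ_{\mathrm{sa}}.
\]
The set $B_t$ is compact modulo scalars and has dense span. So $\Lip_t$ is densely defined, lower semicontinuous, and vanishes exactly on $\R1$. By Theorem (\ref{Rieffel-thm}), $\mk_{\Lip_t}$ metrizes the weak* topology.

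We check the quasi-Leibniz inequality. Let $l>\Lip_t(x)$ and $l'>\Lip_t(x')$. Write $x=a+y$ with $\Lip(a)\leq\lambda l$ and $y\in tlQ_{\mathrm{sa}}$, so that $\|a\|\leq\|x\|+tl$. Write $x'=a'+y'$ in the same way. Then $x\star x'=a\star a'+z$, where $z=a\star y'+y\star a'+y\star y'$ is self-adjoint. We have
\begin{align*}
\lambda^{-1}\Lip(a\star a')&\leq C(\|a\|l'+\|a'\|l)+D\lambda ll'\\
&\leq C(\|x\|l'+\|x'\|l)+(2Ct+D\lambda)ll',\\
t^{-1}p(z)&\leq(\|a\|+\eta l)l'+(\|a'\|+\eta l')l+4tll'\\
&\leq\|x\|l'+\|x'\|l+(6t+2\eta)ll'.
\end{align*}
Since $2Ct+D\lambda=D$ and $6t+2\eta\leq D$, both bounds are at most $F(\|x\|,\|x'\|,l,l')$. So this number bounds $\Lip_t(x\star x')$. Letting $l$ and $l'$ decrease, we see that $(\E,\Lip_t)$ is an $F$-\qcms.

As $1\in Q$, we have $B_0\subseteq(R+\eta)Q_{\mathrm{sa}}$, and hence
\[
\beta^g(B_t)\subseteq\R1+2^{1+|g|}(R+\eta+t)Q_{\mathrm{sa}}\subseteq2^{1+|g|}(R+\eta+t)t^{-1}B_t.
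\]
So the dilations of $\beta$ for $\Lip_t$ are bounded on balls. By the Birkhoff-Kakutani theorem, $G$ has a compatible left invariant metric $\delta'\leq1$. Then $\delta_t=\delta+t\delta'$ is a proper left invariant metric, and $(\E,\Lip_t,G,\delta_t,\beta)$ is a Lipschitz C*-dynamical system.

It remains to build a tunnel. Let $s=\max\{t,(1-\lambda)R\}$, which tends to $0$ with $t$. On the self-adjoint part of $\D=\A\oplus\E$, set
\[
\Lip_\D(a,x)=\max\{\Lip(a),\ \Lip_t(x),\ s^{-1}\|a-x\|\}.
\]
This seminorm is densely defined, lower semicontinuous, and vanishes exactly on scalars. It is $F$-quasi-Leibniz, since $\|a\star a'-x\star x'\|\leq\|a\|\|a'-x'\|+\|a-x\|\|x'\|$. The set where $\Lip_\D(a,x)\leq1$ and $\mu(a)=0$ is compact, so $(\D,\Lip_\D)$ is an $F$-{\qcms}. Every point of $\{\Lip\leq1\}=\R1+B_0$ is within $s$ of a point of $B_t$, and conversely. So the coordinate maps are quantum isometries, and we have a tunnel $\tau$.

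For all $\Phi\in\St(\E)$, we have $\m_\tau(\Phi|_\A,\Phi)\leq s$. States of $\A$ extend to $\E$, and each state of $\D$ is a convex combination of states of the two summands. So $\chi(\tau)\leq s$. Applying the same estimate to $\Phi\circ\beta^g$ gives (\ref{reach-eq}) in both directions, with the identity maps of $G$. These maps satisfy (\ref{uiso-eq}) with $\eps=s$, because $|\delta_t-\delta|\leq t\leq s$. We have found an $s$-tunnel, as required.
\end{proof}

To finish the description of the completion, we identify distance zero.

\begin{theorem}
Two orbit systems $\bA_1$ and $\bA_2$ are at distance zero if and only if the following holds. There is a full quantum isometry, through which we identify $\A_1$ with $\A_2$, and there are identity preserving maps $\varsigma_1:G_1\to G_2$ and $\varsigma_2:G_2\to G_1$ satisfying (\ref{uiso-eq}) everywhere with $\eps=0$, such that $\Omega_j\subseteq\{\omega\circ\varsigma_j:\omega\in\Omega_k\}$ for $\{j,k\}=\{1,2\}$.
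\end{theorem}

\begin{proof}
Such data give an $\eps$-tunnel, with $\D=\A_1$, for every $\eps>0$. Conversely, take $\eps_n$-tunnels $(\tau_n,\varsigma_{1,n},\varsigma_{2,n})$ with $\eps_n\to0$. The pointwise limits $\varsigma_j=\lim_\U\varsigma_{j,n}$ satisfy (\ref{uiso-eq}) with $\eps=0$.

Apply Lemma (\ref{ultra-lemma}) to the constant sequence $\A_2$. For a lift of $a$ with $\Lip^n(d_n)\to\Lip_1(a)$, the elements $\rho_n(d_n)$ are bounded for the norm and for $\Lip_2$, so they converge along $\U$. Thus $\iota$ is a unital *-morphism $\theta:\A_1\to\A_2$, and $\Lip_2\circ\theta\leq\Lip_1$ by lower semicontinuity. Moreover $\varphi=\psi\circ\theta$ if and only if $\lim_\U\m_n(\varphi,\psi)=0$. This condition is symmetric, so the morphism obtained by exchanging the two systems is the inverse of $\theta$. Hence $\theta$ is a full quantum isometry.

Given $\omega\in\Omega_1$, choose $\omega_n'\in\Omega_2$ as in (\ref{reach-eq}), and let $\omega'$ be their limit along $\U$. As the convergence is uniform on balls, $\omega_n'(\varsigma_{1,n}(g))$ tends to $\omega'(\varsigma_1(g))$ along $\U$. So $\omega(g)=\omega'(\varsigma_1(g))\circ\theta$. The other inclusion follows by symmetry.
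\end{proof}

Two points are left open. First, the proof of Assertion (2) of Theorem (\ref{completion-thm}) uses $D>0$, and we do not know whether it holds for the Leibniz inequality. It does show that every observed Leibniz system is a limit of Lipschitz C*-dynamical systems for $F_{1,D}$, however small $D>0$ is. Second, for actions of monoids by positive maps, Corollary (\ref{Gromov-cor}) realizes the completion as a closed class of orbit systems, but we have no intrinsic description of this class. Neither point affects Theorem (\ref{main-thm}) or Corollary (\ref{Gromov-cor}), which hold for all Lipschitz dynamical systems and every continuous permissible function.

\end{document}
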